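\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathscr{B}}

\begin{document}

\title[Deformation components and arrangements of lines]{Deformation components of weighted homogeneous surface singularities and arrangements of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the deformation space of every weighted homogeneous surface singularity with a rational central $(-d)$-curve and $t\le d-1$ branches. In this range Koll\'ar's conjecture can fail, and the number of components depends on moduli. We show that a component is determined by its incidence matrix, and we decide by linear algebra which combinatorial incidence matrices occur. This answers two questions of de Jong and van Straten for these singularities. The range is sharp: for $d=t$ the incidence matrix need not determine the component.
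\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

J.~Koll\'ar and N.~I.~Shepherd-Barron \cite{KSB} classified the irreducible components of the deformation space of a quotient surface singularity by $P$-resolutions. Koll\'ar \cite{Kol} conjectured that similar modifications account for the components of every rational surface singularity. A natural test is a weighted homogeneous singularity. Its resolution graph is star-shaped, with a central $(-d)$-curve and $t$ branches. We always assume that the central curve is rational.

J.~Jeon and D.~Shin \cite{JS} showed that $P$-resolutions give all the components when $d\ge t+3$. Recently H.~Park and D.~Shin \cite{PS26} extended this to graphs with several nodes. They also showed that the conjecture, in its original form on finite generation of the canonical algebra, fails for some singularities with $d=t+2$ and with $d=t+1$. The same paper derives equations for the deformation space of any normal surface singularity from a projective compactification. The problem behind the conjecture, which is to list the components in terms of the resolution, remains. We solve it for all weighted homogeneous singularities with $d\ge t+1$.

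These singularities are sandwiched. For a sandwiched singularity $X$, T.~de Jong and D.~van Straten \cite{dJvS} describe smoothings by deformations of a decorated plane curve. Recording which branches of the deformed curve pass through which marked points gives the \emph{incidence map}
\[
\phi_I\colon \mathscr{C}(X)\longrightarrow C\mathscr{I}(X).
\]
Here $\mathscr{C}(X)$ is the set of irreducible components of the reduced semi-universal base space $\Def(X)$. The target is the finite set of combinatorial incidence matrices, which depends only on the graph and its sandwiched structure. Three problems about this map are open in general.
\begin{enumerate}
\item Is $\phi_I$ injective?
\item What is its image?
\item What is the union of the images over all analytic types with a given graph?
\end{enumerate}
The first two are in \cite[p.~485]{dJvS}, and the third is stated by A.~N\'emethi and P.~Popescu-Pampu \cite{NPP}. For weighted homogeneous singularities, $\phi_I$ was known to be injective if $d\ge t+2$ (Park--Shin \cite{PS22}) and surjective if $d\ge t+3$ (Jeon--Shin \cite{JS}). The case $d=t+1$ is of a different nature. Every complex line arrangement gives a smoothing of such a singularity, and the image of $\phi_I$ depends on moduli \cite[\S6]{dJvS}.

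To state the answer, put $n=d-1$ and take the usual sandwiched structure (Section~\ref{ss:structure}). The decorated curve has $n$ tangent lines, with distinct slopes $c=(c_1,\dots,c_n)$. The first $t$ slopes are the points at which the branches meet the central curve, and the others are auxiliary. Each tangent line has a distinguished \emph{leading} row in a matrix $M\in C\mathscr{I}(X)$, and any two leading rows share exactly one column. So $M$ defines a \emph{linear space} $\B_M$ on $\{1,\dots,n\}$: a family of subsets with at least two elements, called blocks, such that every pair lies in exactly one block.

\begin{definition}\label{def:flex}
Let $\B$ be a linear space on $\{1,\dots,n\}$. A \emph{drawing} of a subset $J$ is a family of lines $y=c_ix+b_i$, $i\in J$, such that for each block $p$ the lines with $i\in p\cap J$ are concurrent. Consider all subsets $J$ with $|J|\ge3$ that are not contained in a block. We call $\B$
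\begin{enumerate}
\item \emph{flexible for $c$} if each such $J$ has a drawing whose lines are not all concurrent;
\item \emph{sparse} if each such $J$ satisfies $\sum_{p\in\B}\max(|p\cap J|-2,0)\le |J|-3$.
\end{enumerate}
\end{definition}

Drawings are the solutions of linear equations in the $b_i$, so flexibility is a rank condition.

\begin{theorem}\label{thm:main}
Let $X$ be a weighted homogeneous surface singularity with $d\ge t+1$. Then $\phi_I$ is a bijection from $\mathscr{C}(X)$ onto
\[
\{M\in C\mathscr{I}(X)\mid \B_M\text{ is flexible for }c\}.
\]
Up to smooth factors, the component with matrix $M$ depends only on $\B_M$ and $c$. It is the germ, at the pencil of lines with slopes $c$, of the variety $T(\B_M)$ of Section~\ref{s:pencil}.
\end{theorem}

No genericity is assumed on $c$. The next theorem concerns all analytic types.

\begin{theorem}\label{thm:graph}
Fix a star-shaped graph with $d\ge t+1$. Consider all singularities with this graph, weighted homogeneous or not, with their usual sandwiched structures.
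\begin{enumerate}
\item A matrix $M$ occurs for some of them if and only if $\B_M$ is flexible for some $c$.
\item It occurs for all of them if and only if $\B_M$ is sparse.
\item If $c$ is general, or if $d\ge t+2$, then $\phi_I$ is a bijection onto the set of matrices with $\B_M$ sparse, and all components are smooth. For $d\ge t+2$ every $\B_M$ is sparse.
\end{enumerate}
\end{theorem}

The bound on $d$ cannot be lowered: Example~\ref{ex:sharp} has $d=t=6$ and two components with the same matrix. We give no classification for $d\le t$.

The closest earlier result on the image of $\phi_I$ for $d=t+1$ is due to O.~Plamenevskaya and L.~Starkston \cite[Lemma~7.5]{PlSt}. They show that an arrangement is not a deformation of a pencil if its incidences force straight lines to form a pencil. This is the idea behind the necessity of flexibility. Our main points are the converse, the uniqueness of the component, and the treatment of arbitrary branches. Drawings are known in rigidity theory as parallel redrawings, and the count defining sparsity is W.~Whiteley's \cite{Whi}. Van Straten \cite{vS} found related connections between base spaces and plane geometry.

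The proof has three steps. In Section~\ref{s:pencil} we treat a pencil of lines. Scaling shows that every component passes through a drawing, and near a drawing the problem splits into the same problem for smaller pencils. In Section~\ref{s:star} we show that the non-leading rows contribute only a smooth factor. A difficulty remains, since the leading branches of the decorated curve of $X$ need not be straight. In Section~\ref{s:proof} we remove it by comparing multiplicities along two degenerations that run in opposite directions.

\section{Sandwiched surface singularities}

We recall the theory of de Jong--van Straten for curves with smooth branches, which we call \emph{strands}. The results of this section are essentially theirs \cite{dJvS94,dJvS}. We need them over a finite-dimensional base, so we include proofs.

\subsection{Decorated curves}

A \emph{decorated curve} $(C,l)$ consists of $s$ distinct strands $C_\alpha=\{y=f^0_\alpha(x)\}$ through the origin, and integers $l_\alpha\ge2$ with $l_\alpha>C_\alpha\cdot C_\beta$ for $\beta\neq\alpha$. Blow up the first $l_\alpha$ infinitely near points of each $C_\alpha$. Contracting the exceptional curves that miss the strict transform of $C$ gives a rational singularity $X(C,l)$. It depends only on the $f^0_\alpha$ modulo $x^{l_\alpha}$, so we take the $f^0_\alpha$ to be polynomials.

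Fix $N\ge 2\sum l_\alpha$ larger than their degrees. Let $U_N$ be the space of polynomials of degree less than $N$.

\subsection{Picture deformations}

Consider tuples $(f_\alpha,P_\alpha)$, where $f_\alpha\in U_N$ and $P_\alpha$ is monic of degree $l_\alpha$. Let $\Pi$ be the germ at $(f_\alpha^0,x^{l_\alpha})$ of the analytic space on which the Weierstrass polynomial of $f_\alpha-f_\beta$ divides $P_\alpha$ for all $\beta\ne\alpha$. The roots of $P_\alpha$ give the marked points of the strand $y=f_\alpha(x)$.

The fractions $z_\alpha=P_\alpha/(y-f_\alpha)$ satisfy
\begin{equation}\label{eq:family}
yz_\alpha=f_\alpha z_\alpha+P_\alpha,\qquad
z_\alpha z_\beta=\frac{P_\beta}{f_\alpha-f_\beta}z_\alpha-\frac{P_\alpha}{f_\alpha-f_\beta}z_\beta .
\end{equation}
By uniqueness of partial fractions, the algebra generated by $y$ and the $z_\alpha$ over $\mathcal O_\Pi\{x\}$ is free, with basis $1,y^k,z_\alpha^k$ ($k\ge1$). Thus \eqref{eq:family} is a flat family of surface germs over $\Pi$.

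\begin{proposition}[cf.\ de Jong--van Straten \cite{dJvS94,dJvS}]\label{prop:smooth}
The special fiber of this family is $X(C,l)$, and the classifying map from $\Pi$ to the semi-universal base is smooth.
\end{proposition}

\begin{proof}
The special fiber is smooth for $x\neq0$, and its section $x=0$ is the reduced union of the coordinate axes. Hence it is normal. On the blown-up plane minus the strands, $z_\alpha$ is regular. It is a coordinate on the last exceptional curve of $C_\alpha$ and vanishes on the other exceptional curves. So $(x,y,z_\alpha)$ is the contraction onto $X(C,l)$.

For smoothness, let $A'\to A$ be a small extension of Artin rings. Take a point of $\Pi(A)$ and a lifting to $A'$ of the corresponding deformation. After lifting $x$, we have a deformation of the coordinate axes over $A'[[x]]$. We claim that the generators $w_i\in\{y,z_\alpha\}$ can be lifted so that each $w_iw_j$, $i\ne j$, is a combination of $1,w_i,w_j$.

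It is enough to check this along an extension whose kernel $(\epsilon)$ is killed by the maximal ideal. For arbitrary lifts, the unwanted terms of $w_iw_j$ are multiples of $\epsilon w_k^e$. A term $\epsilon w_i^e$ with $e\ge2$ is removed by changing $w_j$ by a multiple of $\epsilon w_i^{e-1}$, and this affects no other product. Terms with $k\ne i,j$ and $e\ge1$ do not occur, as we see from the coefficient of $w_k^{e+1}$ in $(w_iw_j)w_k=w_i(w_jw_k)$. This proves the claim.

After translating $z_\alpha$ and multiplying it by a unit, we get $(y-f_\alpha)z_\alpha=P_\alpha$ over $A'$, with $P_\alpha$ monic. Multiply the relation for $z_\alpha z_\beta$ by $(y-f_\alpha)(y-f_\beta)$ and put $y=f_\alpha$. This shows that $f_\alpha-f_\beta$ divides $P_\beta$. Finally, replacing $f_\alpha$ by $f_\alpha-hP_\alpha$ amounts to the coordinate change $z_\alpha\mapsto z_\alpha/(1+hz_\alpha)$. So we may assume $\deg f_\alpha<N$. All these changes can be made trivial over $A$, and we obtain the required point of $\Pi(A')$.
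\end{proof}

So $\mathscr C(X)$ is the set of components of $\Pi$. A point of $\Pi$ is a \emph{picture} if all $P_\alpha$ have simple roots. An arc of pictures tending to the base point is a picture deformation.

\begin{lemma}[cf.\ {\cite[Lemma~4.7]{dJvS}}]\label{lem:dense}
Pictures are dense in $\Pi$.
\end{lemma}

\begin{proof}
Suppose that $P_\alpha$ has a multiple root $\xi$, and put $\eta=f_\alpha(\xi)$. For every strand $\beta$ through $(\xi,\eta)$, multiply $P_\beta$ by $(x-\xi-\tau)/(x-\xi)$. Do the same to $f_\beta-\eta$ near $\xi$, and keep $f_\beta$ near the other roots of $P_\beta$. By the Chinese remainder theorem, a small perturbation of $f_\beta$ in $U_N$ agrees with these local choices modulo the square of the new $P_\beta$. This gives a nearby point of $\Pi$ with more distinct roots. Repeat.
\end{proof}

\subsection{Incidence matrices}

A \emph{combinatorial incidence matrix} is a matrix $M$ of zeros and ones, taken up to permutation of columns, with one row for each strand and no zero column, such that
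\[
|S_\alpha|=l_\alpha,\qquad |S_\alpha\cap S_\beta|=C_\alpha\cdot C_\beta\quad(\alpha\ne\beta).
\]
Here $S$ is the set of columns and $S_\alpha\subset S$ is the support of the row $\alpha$. The marked points of a picture give such a matrix.

Let $G(M)\subset U_N^s\times\C^S$ be the set of tuples $(f_\alpha,x_p)$ such that the $x_p$ with $p\in S_\alpha$ are distinct for each $\alpha$, and $f_\alpha(x_p)=f_\beta(x_p)$ for $p\in S_\alpha\cap S_\beta$. By interpolation it is a vector bundle over an open subset of $\C^S$. Its closure $T(M)$ is therefore an irreducible variety, and
\begin{equation}\label{eq:dim}
\dim T(M)=sN+2|S|-\sum_\alpha l_\alpha .
\end{equation}
On $T(M)$ we have
\begin{equation}\label{eq:div}
\prod_{p\in S_\alpha\cap S_\beta}(x-x_p)\quad\text{divides}\quad f_\alpha-f_\beta\qquad(\alpha\neq\beta).
\end{equation}
Near the base point $(f^0_\alpha,0)$ the quotient is a unit at $x=0$. So putting $P_\alpha=\prod_{p\in S_\alpha}(x-x_p)$ defines a finite map from the germ of $T(M)$ at the base point to $\Pi$. Let $Z_M$ be its image. It is empty if the base point is not in $T(M)$.

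The pictures in $Z_M$ are exactly those with matrix $M$, and they are dense in $Z_M$. With Lemma~\ref{lem:dense} we obtain:

\begin{corollary}\label{cor:ZM}
We have $\Pi_{\mathrm{red}}=\bigcup_M Z_M$. The irreducible components of the germ $Z_M$ correspond to the elements of $\phi_I^{-1}(M)$, and agree with them up to a smooth factor.
\end{corollary}

Thus we must decide whether $T(M)$ contains the base point, and how many local branches it has there.

\section{Deformations of a pencil of lines}\label{s:pencil}

Let $\B$ be a linear space on $\{1,\dots,n\}$ and let $N\ge\max(2,2|\B|)$. Define $G(\B)\subset T(\B)\subset U_N^n\times\C^{\B}$ as above, using the matrix whose columns are the blocks. Then
\[
\dim T(\B)=nN+\sum_{p\in\B}(2-|p|).
\]
A \emph{pencil point} with slopes $c$ is a point with $f_i(0)=0$, $f_i'(0)=c_i$ and $x_p=0$ for all $i$ and $p$. The slopes are always distinct. The straight pencil $f_i=c_ix$ is denoted by $o_c$.

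The variety $T(\B)$ is invariant under translations of the plane and under the scaling
\begin{equation}\label{eq:scale}
f_i(x)\mapsto f_i(\lambda x)/\lambda,\qquad x_p\mapsto x_p/\lambda .
\end{equation}
As $\lambda\to0$, every pencil point with slopes $c$ tends to $o_c$.

For a subset $J$, the sets $p\cap J$ with at least two elements form a linear space $\B|_J$. If $\B$ is flexible, then so is $\B|_J$.

\subsection{The straight pencil}

\begin{proposition}\label{prop:pencil}
The point $o_c$ lies in $T(\B)$ if and only if $\B$ is flexible for $c$. In that case the germ $(T(\B),o_c)$ is irreducible.
\end{proposition}

\begin{proof}
We use induction on $n$. If there is at most one block, then $T(\B)$ is smooth and contains $o_c$. So assume there are at least two blocks.

Fix a block $p_0$. Let $T^\flat\subset T(\B)$ be the locus where $x_{p_0}=0$ and $f_i(0)=0$ for $i\in p_0$. Translations give $T(\B)\cong T^\flat\times\C^2$. Let $V$ be the vector space of drawings of $\{1,\dots,n\}$ in which the lines of $p_0$ meet at the origin. We view a drawing as a point of $U_N^n\times\C^\B$, with $x_p$ the abscissa of the common point of the lines of $p$. The zero of $V$ is $o_c$, and the other elements of $V$ are not concurrent.

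\smallskip\noindent\emph{Step 1: the germ at a drawing.}
Let $0\ne v\in V$, and let $J_1,\dots,J_r$ be the sets of lines through its multiple points. They are proper subsets of $\{1,\dots,n\}$. Each block lies in exactly one $J_k$, and the blocks in $J_k$ form $\B|_{J_k}$. Put $Q_k=\prod_{p\subset J_k}(x-x_p)^2$ and consider the map
\[
(f_i,x_p)\longmapsto\bigl((f_i\bmod Q_k)_{i\in J_k},\ (x_p)_{p\subset J_k}\bigr)_{k=1,\dots,r}.
\]
For fixed $i$, the $Q_k$ with $i\in J_k$ are coprime near $v$, and their degrees add up to at most $N$. So the map is a submersion at $v$. Near $v$, the set $G(\B)$ is the preimage of $\prod_k G(\B|_{J_k})$, and hence the same holds for the closures. The image of $v$ is a tuple of translated straight pencils. Therefore $(T(\B),v)$ is the product of a smooth germ and the germs of the $T(\B|_{J_k})$ at their straight pencils.

Suppose that $\B$ is flexible. Then $V\neq0$. By induction, every nonzero $v\in V$ lies in $T^\flat$, and $(T^\flat,v)$ is irreducible. In particular $o_c\in T^\flat$.

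\smallskip\noindent\emph{Step 2: every component of $(T^\flat,o_c)$ meets $V$ in positive dimension.}
The scaling \eqref{eq:scale} grades the local coordinates at $o_c$. The $f_i(0)$ and the $x_p$ have degree $1$. The differences $f_i'(0)-c_i$ and the higher coefficients of the $f_i$ have degree $\le0$. Let $\mathfrak a$ and $\mathfrak b$ be the ideals generated by these two groups of coordinates. The zero set of $\mathfrak b$ in $T^\flat$ lies in $V$.

Let $\mathfrak p$ be the ideal of a component. It is invariant under the circle $|\lambda|=1$, which is connected. If the component meets $V$ only at $o_c$, then $\mathfrak a^m\subset\mathfrak p+\mathfrak b$ for some $m$. Write a monomial generator of $\mathfrak a^m$ in this form, and take the part of degree $m$ by averaging over the circle. The coefficients of the generators of $\mathfrak b$ then have degree at least $m$, so they lie in $\mathfrak a^m$. Hence $\mathfrak a^m\subset\mathfrak p+\mathfrak b\mathfrak a^m$, and Nakayama's lemma gives $\mathfrak a\subset\mathfrak p$. So all $x_p$ vanish on the component. This contradicts the density of $G(\B)$, because some line belongs to two blocks.

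\smallskip\noindent\emph{Step 3: conclusion.}
Suppose that $o_c\in T(\B)$. Forgetting the lines outside $J$ maps $T(\B)$ to $T(\B|_J)$. So all proper restrictions of $\B$ are flexible, by induction. Step~2 gives $V\ne0$. Hence $\B$ is flexible.

By Step~1 we have $V\subset T^\flat$, so some component of $(T^\flat,o_c)$ contains the germ of $V$. By Step~2, any other component would meet it at nonzero points of $V$. This is impossible, since $T^\flat$ is locally irreducible at those points.
\end{proof}

\begin{remark}\label{rem:test}
One need not test all subsets $J$. Given one non-concurrent drawing, $\B$ is flexible if and only if all the $\B|_{J_k}$ are. Indeed, the given drawing serves for every $J$ that lies in no $J_k$. So flexibility is decided by solving at most $|\B|$ linear systems.
\end{remark}

\subsection{General slopes}

We call $\B$ \emph{independent for $c$} if the linear equations
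\begin{equation}\label{eq:lin}
c_ix_p+b_i=y_p\qquad(i\in p\in\B)
\end{equation}
in the unknowns $b_i,x_p,y_p$ are independent. A linear relation among them is a family $\omega_{p,i}$ with
\[
\sum_{i\in p}\omega_{p,i}=\sum_{i\in p}c_i\omega_{p,i}=0\ \text{ for each }p,\qquad
\sum_{p\ni i}\omega_{p,i}=0\ \text{ for each }i .
\]
Part (2) of the next lemma is a form of Whiteley's theorem \cite{Whi}.

\begin{lemma}\label{lem:general}\leavevmode
\begin{enumerate}
\item A sparse linear space is flexible for all $c$.
\item For $c$ in a nonempty Zariski open set, every flexible linear space is sparse and independent.
\item If some line lies in at most two blocks, then $\B$ is sparse, and independent for all $c$.
\item If $\B$ is flexible and independent for $c$, then every pencil point with slopes $c$ is a smooth point of $T(\B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The drawings of $J$ form a space of dimension at least $|J|-\sum_p\max(|p\cap J|-2,0)$, with equality if $\B|_J$ is independent. The concurrent drawings form a plane in it.

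(2) First let the $c_i$ be algebraically independent. Let $\B$ be flexible with at least two blocks, take a non-concurrent drawing, and let $\omega$ be a relation. Extend $\partial/\partial c_i$ to a derivation of $\C$, apply it to \eqref{eq:lin}, and pair the result with $\omega$. This gives $\sum_{p\ni i}\omega_{p,i}x_p=0$. Hence $\omega_{p,i}x_p$ and $\omega_{p,i}y_p$ are relations too, and so is $\omega_{p,i}h(x_p,y_p)$ for every polynomial $h$. Therefore $\omega$ is a sum of relations of the $\B|_{J_k}$. These vanish by induction, the case of one block being trivial. So $\B$ and all its restrictions are independent, and the count in (1) shows that $\B$ is sparse.

Thus, for this $c$, sparse linear spaces are independent and the others are not flexible. Both are open conditions on $c$.

(3) Let the line $1$ lie only in the blocks $p$ and $q$. Then $p\cup q$ contains all lines and every other block has two elements, which gives sparsity. A relation vanishes on blocks with two elements. So $\omega_{p,i}=0$ for $i\neq1$, and then $\omega_{p,1}=0$. The same holds for $q$.

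(4) The equations $f_i(x_p)=y_p$ have linear parts \eqref{eq:lin} at $o_c$. So they define a smooth germ of dimension $\dim T(\B)$. It contains the germ of $T(\B)$, which is nonempty by Proposition~\ref{prop:pencil}, so the two germs are equal. Pencil points satisfy the equations, and scaling moves them close to $o_c$.
\end{proof}

\section{Incidence matrices of star-shaped graphs}\label{s:star}

In this section $X$ is any singularity with a star-shaped graph and $d\ge t+1$.

\subsection{The usual sandwiched structure}\label{ss:structure}

Let $A_{i,1},\dots,A_{i,n_i}$ be the curves of the $i$-th branch, counted from the center, with $A_{i,j}^2=-a_{i,j}\le-2$. As in \cite{JS,PS22}, glue $(-1)$-curves to the minimal resolution: $a_{i,j}-2$ of them to $A_{i,j}$ for $j<n_i$, then $a_{i,n_i}-1$ to $A_{i,n_i}$, and $d-t-1$ to the central curve. The result contracts to a smooth point. Small discs transverse to the $(-1)$-curves become the strands of a decorated curve with $X=X(C,l)$.

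A strand attached to $A_{i,j}$ has $l_\alpha=j+2$. A strand attached to the central curve has $l_\alpha=2$, and we count it as a branch by itself. So the strands fall into $n=d-1$ branches, and those of the $i$-th branch have slope $c_i$. Order the strands, branch after branch, so that $l_\alpha$ is non-decreasing within each branch. Then for $\beta<\alpha$,
\begin{equation}\label{eq:star}
C_\beta\cdot C_\alpha=
\begin{cases}
l_\beta-1&\text{if $\alpha$ and $\beta$ are in the same branch,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
The first strand of a branch is \emph{leading}. Any other strand $\alpha$ has a predecessor $\alpha^-$ in its branch, and $l_{\alpha^-}\ge3$. The leading strands form a pencil point with slopes $c$, which we denote by $o_C$.

Let $\kappa_\alpha\neq0$ be the lowest coefficient of $f^0_\alpha-f^0_{\alpha^-}$. The coefficient of $x^{j+1}$ is an affine coordinate on $A_{i,j}$, and we are free to choose the points at which the $(-1)$-curves are attached. We choose them so that
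\begin{equation}\label{eq:small}
\kappa_\delta/\kappa_\gamma\ \text{ is small whenever $\gamma<\delta$ are in one branch and }l_{\gamma^-}=l_{\delta^-}.
\end{equation}
This serves only to make finitely many determinants nonzero in Lemma~\ref{lem:ift}, so a general choice would do as well. It puts no condition on $c$. We call the result a \emph{usual sandwiched structure}.

The aim of this section is the following reduction.

\begin{proposition}\label{prop:reduce}
For every $M\in C\mathscr I(X)$, the germ $Z_M$ is the product of $(T(\B_M),o_C)$ and a smooth germ. In particular $Z_M$ is nonempty if and only if $o_C\in T(\B_M)$.
\end{proposition}

\subsection{The columns of a combinatorial incidence matrix}

Fix $M$. If $\alpha$ is not leading, then $S_{\alpha^-}\setminus S_\alpha$ consists of one column $a_\alpha$, by \eqref{eq:star}. We say that $\alpha$ \emph{drops} $a_\alpha$, and we put $E_\alpha=S_\alpha\setminus S_{\alpha^-}$. For a leading row we put $E_\alpha=S_\alpha$. A \emph{carrier} of a column $p$ is a row $\alpha$ with $p\in E_\alpha$. Let $\nu_p$ be the number of carriers of $p$.

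\begin{lemma}\label{lem:columns}\leavevmode
\begin{enumerate}
\item Let $\alpha$ be non-leading, and let $\beta$ precede $\alpha^-$ or lie in another branch. Then $|S_\beta\cap E_\alpha|$ is $1$ if $a_\alpha\in S_\beta$, and $0$ otherwise.
\item A column is dropped at most once.
\item The columns can be totally ordered so that $a_\alpha<p$ for all $p\in E_\alpha$.
\item If $\nu_p\ge3$, then all carriers of $p$ are leading.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) says that $|S_\beta\cap S_\alpha|=|S_\beta\cap S_{\alpha^-}|$, which holds by \eqref{eq:star}.

Let $r_\alpha\in\mathbb Z^S$ be the rows of $M$. Put $v_\alpha=r_\alpha-r_{\alpha^-}$, or $v_\alpha=r_\alpha$ if $\alpha$ is leading. For non-leading $\alpha$ we have $\langle r_{\alpha^-},v_\alpha\rangle=-1$, and $\langle r_\beta,v_\alpha\rangle=0$ for $\beta$ as in (1). Hence, for distinct $\alpha,\beta$ that are not both leading,
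\begin{equation}\label{eq:neg}
0\ge\langle v_\alpha,v_\beta\rangle=|E_\alpha\cap E_\beta|-[a_\alpha\in E_\beta]-[a_\beta\in E_\alpha]+[a_\alpha=a_\beta].
\end{equation}
A bracket is $1$ if its statement is defined and true, and $0$ otherwise. If $a_\alpha=a_\beta$, the right side is positive. This proves (2).

Suppose that there is a cycle $\alpha_1,\dots,\alpha_k,\alpha_{k+1}=\alpha_1$ with $a_{\alpha_{j+1}}\in E_{\alpha_j}$. Then $\sum_{j\le k}v_{\alpha_j}$ has no negative entry. But its product with $r_{\alpha^-}$ is $-1$, where $\alpha$ is the first row of the cycle in the order of the rows. So there is no cycle, which proves (3).

By (3) and \eqref{eq:neg}, any two of the sets $E_\beta$ have at most one common element; for two leading rows this is \eqref{eq:star}. Suppose that $p$ has a non-leading carrier, and choose one, $\alpha$, with $a_\alpha$ largest. For every other carrier $\beta$ of $p$, \eqref{eq:neg} gives $a_\alpha\in E_\beta$. Two such sets $E_\beta$ would share both $a_\alpha$ and $p$. This proves (4).
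\end{proof}

So there are four kinds of columns:
\begin{itemize}
\item a \emph{vertex} has at least two carriers, all leading;
\item a \emph{free} column has one carrier;
\item a \emph{mixed} column has two carriers, in different branches and not both leading;
\item an \emph{internal} column has two carriers, in the same branch.
\end{itemize}
The vertices are the blocks of $\B_M$. For an internal column $b$, let $\alpha(b)$ be its second carrier. Let $\gamma(b)$ be the row that drops it, which lies strictly between the carriers, and put $\beta(b)=\gamma(b)^-$. By Lemma~\ref{lem:columns}(1) and \eqref{eq:star},
\begin{equation}\label{eq:internal}
S_{\beta(b)}\setminus S_{\alpha(b)}=\{a_{\alpha(b)}\},\qquad S_{\beta(b)}\cap E_{\alpha(b)}=\{b\}.
\end{equation}

The next lemma will show that marked points are never forced to collide. For a nonempty set $K$ of columns put
\[
K_\alpha=K\cap S_\alpha,\qquad h_\alpha(K)=\max_{\beta<\alpha}|K_\alpha\cap K_\beta|,\qquad
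\ell(K)=\sum_\alpha\bigl(|K_\alpha|-h_\alpha(K)\bigr),
\]
with $h_\alpha(K)=0$ for the first row. If $|K|=1$, then $\ell(K)=1$.

\begin{lemma}\label{lem:cluster}
Let $|K|\ge2$, and suppose that $K$ contains at most one vertex. Assume that
\begin{enumerate}
\item[(U1)] any two nonempty sets $K_\alpha$ meet;
\item[(U2)] $|K_\alpha\cap K_\beta|\ge\min(|K_\alpha\cap K_\gamma|,|K_\gamma\cap K_\beta|)$ for all $\alpha,\beta,\gamma$.
\end{enumerate}
Then $\ell(K)\le2|K|-2$.
\end{lemma}

\begin{proof}
Let $A$ be the number of branches that have a row meeting $K$. Call an internal column $b\in K$ \emph{loose} if $a_{\alpha(b)}\notin K$.

Comparing each row with its predecessor gives $|K_\alpha|-h_\alpha(K)\le|K\cap E_\alpha|$. We can improve this by one in two cases.

First, let $\alpha$ be the first row of its branch to meet $K$, and suppose that an earlier branch meets $K$. Then $K_\alpha=K\cap E_\alpha$, and $h_\alpha(K)\ge1$ by (U1). This happens for $A-1$ rows.

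Second, let $\alpha=\alpha(b)$ with $b$ loose. Such a row is not of the first kind. Both $K_{\alpha^-}$ and $K_{\beta(b)}$ lie in $K_\alpha$, by \eqref{eq:internal}. By (U2), any two sets $K_\beta$ contained in $K_\alpha$ are nested. Since $b\in K_{\beta(b)}\setminus K_{\alpha^-}$, we get $h_\alpha(K)>|K_{\alpha^-}|$. Different loose columns $b,b'$ give different rows $\alpha$. Otherwise the larger of $K_{\beta(b)}$ and $K_{\beta(b')}$ would contain both, against \eqref{eq:internal}.

Summing over the rows, we obtain
\begin{equation}\label{eq:defect}
2|K|-\ell(K)\ \ge\ (A-1)+\sum_{p\in K}(2-\nu_p)+\#\{\text{loose columns}\}.
\end{equation}

We next show:
\begin{equation}\label{eq:loose}
\text{an internal column $b\in K$ with $K\cap E_{\gamma(b)}=\emptyset$ is loose.}
\end{equation}
Write $\alpha,\beta,\gamma$ for the three rows attached to $b$. We have $K_\gamma=K_\beta\setminus\{b\}$. If $a_\alpha\in K$, then $K_\alpha\cap K_\beta=K_\beta\setminus\{a_\alpha\}$ and $K_\alpha\cap K_\gamma=K_\beta\setminus\{a_\alpha,b\}$. This violates (U2).

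Suppose that $A=1$. All columns of $K$ are then free or internal. The smallest one is free or loose, by Lemma~\ref{lem:columns}(3). So is the largest one, by \eqref{eq:loose}. Hence the right side of \eqref{eq:defect} is at least $2$.

Suppose that $A\ge2$. A vertex in $K$ has at most $A$ carriers, so the right side of \eqref{eq:defect} is at least $1$. Assume that it equals $1$. Then $K$ has no free or loose column, and either $A=2$ or $K$ contains a vertex with $A$ carriers.

It follows that $K$ has no internal column. Otherwise let $b$ be the largest one. By \eqref{eq:loose} there is $p\in K\cap E_{\gamma(b)}$. It is neither free nor internal, so it lies on a row of another branch. By Lemma~\ref{lem:columns}(1) that row contains $b$, which is impossible. Hence every column of $K$ lies on rows of two different branches.

In each of the $A$ branches take the first row meeting $K$. These rows have a common column $q\in K$, by (U1) if $A=2$, and by the vertex otherwise. Since $q$ is dropped at most once, we can choose one of these rows, $\alpha$, so that $q$ is not dropped in any other branch. Every row of another branch that meets $K$ then contains $q$, so it shares only $q$ with $\alpha$. Thus $K_\alpha=\{q\}$. By (U1), every row meeting $K$ contains $q$. Rows of different branches share only one column, so $K=\{q\}$. This is a contradiction.
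\end{proof}

\subsection{Reduction to the leading strands}

Take as coordinates a point of $T(\B_M)$, the numbers $x_p$ for the columns that are not vertices, and a polynomial $u_\alpha\in U_{N-l_{\alpha^-}+1}$ for each non-leading row. Define the non-leading strands by
\[
f_\alpha=f_{\alpha^-}+u_\alpha Q_\alpha,\qquad Q_\alpha=\prod_{p\in S_{\alpha^-}\cap S_\alpha}(x-x_p).
\]
At the base point $u_\alpha(0)=\kappa_\alpha$.

For a mixed column $b$, let $\alpha,\beta$ be its carriers. For an internal column $b$, let $\alpha=\alpha(b)$ and $\beta=\beta(b)$. In both cases let $\Phi_b$ be the divided difference of $f_\alpha-f_\beta$ at the nodes $x_p$, $p\in S_\alpha\cap S_\beta$. Let $W(M)$ be the common zero set of the $\Phi_b$. By \eqref{eq:div} we have $T(M)\subset W(M)$. From now on both are taken as germs at the base point. If $o_C\notin T(\B_M)$ they are empty and there is nothing to prove, so assume $o_C\in T(\B_M)$.

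\begin{lemma}\label{lem:ift}
The equations $\Phi_b=0$ determine the mixed and internal $x_b$ as holomorphic functions of the other coordinates. So $W(M)$ is the product of $(T(\B_M),o_C)$ and a smooth germ. It has pure dimension $sN+2|S|-\sum l_\alpha$.
\end{lemma}

\begin{proof}
We compute the part of $\Phi_b$ that is linear in the $x_p$. If $b$ is mixed, with carriers in the branches $i$ and $i'$, this part is $(c_i-c_{i'})x_b$, because every $Q_\delta$ has degree at least $2$.

Let $b$ be internal, with rows $\alpha,\beta,\gamma$. There are $k=l_\beta-1$ nodes. Let $\sigma$ be their sum, and let $\sigma_\delta$ be the sum of the roots of $Q_\delta$. We have $f_\alpha-f_\beta=\sum_{\gamma\le\delta\le\alpha}u_\delta Q_\delta$ with $\deg Q_\delta\ge k$. The divided difference of $x^{k-1}$ is $1$, that of $x^k$ is $\sigma$, and that of $x^{k+j}$ has degree $j+1$. So the linear part is
\[
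\sum_{\gamma\le\delta\le\alpha,\ \deg Q_\delta=k}\kappa_\delta(\sigma-\sigma_\delta).
\]
The term with $\delta=\gamma$ is $\kappa_\gamma(x_b-x_{a_\alpha})$, and the others are small compared with it by \eqref{eq:small}. Since $a_\alpha<b$, the Jacobian matrix with respect to the mixed and internal $x_b$ is, after rescaling its rows, close to a unipotent triangular matrix. The implicit function theorem applies.

With the last sum taken over the non-leading rows, the dimension is
\[
sN+\sum_p(2-\nu_p)-\sum(l_{\alpha^-}-1).
\]
This is the stated number, because $\sum l_\alpha=\sum_p\nu_p+\sum(l_{\alpha^-}-1)$.
\end{proof}

\begin{lemma}\label{lem:WT}
The germs $W(M)$ and $T(M)$ are equal.
\end{lemma}

\begin{proof}
We use induction on the number of non-leading rows. If there is none, the claim is clear. Otherwise let $\alpha$ be a non-leading row that is last in its branch. Delete it, together with the columns that become zero, to get $M'$. Conditions \eqref{eq:star} and \eqref{eq:small} still hold, and the equations of $M'$ are among those of $M$. So $W(M)$ maps to $W(M')=T(M')$.

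\smallskip\noindent\emph{Step 1: \eqref{eq:div} holds on $W(M)$.}
We need only consider pairs $(\alpha,\beta)$ with $\beta\ne\alpha^-$. Put $a=a_\alpha$. If $a\notin S_\beta$, then $S_\alpha\cap S_\beta=S_{\alpha^-}\cap S_\beta$, and the claim follows from the definition of $f_\alpha$. Otherwise $S_\beta\cap E_\alpha=\{b\}$, where $b$ is mixed or internal. Let $R_\beta$ be the product of the $x-x_p$ over $(S_\alpha\cap S_\beta)\setminus\{b\}$. At any point of $T(M')$ and for any $u_\alpha$, we can write
\[
f_{\alpha^-}-f_\beta=w_\beta\,(x-x_a)R_\beta,\qquad f_\alpha-f_\beta=g_\beta R_\beta,
\]
where $w_\beta$ is a unit. We must show that $g_\beta(x_b)=0$ on $W(M)$. On the dense subset of $T(M')$ where all $x_p$ are distinct,
\[
\frac{g_\beta(x_b)}{w_\beta(x_b)}=(x_b-x_a)\,\frac{f_\alpha(x_b)-f_\beta(x_b)}{f_{\alpha^-}(x_b)-f_\beta(x_b)} .
\]
The right side is the same for all rows $\beta$ of $M'$ that contain $b$. By continuity, so is the left side on all of $T(M')$. For one of these rows $g_\beta(x_b)=\pm\Phi_b$. This proves Step~1.

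\smallskip\noindent\emph{Step 2: $G(M)$ is dense in $W(M)$.}
By Lemma~\ref{lem:ift}, the locus where the vertices have distinct abscissas is dense in $W(M)$. Consider a point of this locus. By Step~1, each column $p$ defines a point $(x_p,f_\beta(x_p))$ of the plane, independent of the row $\beta$ containing $p$. Partition $S$ into the classes $K$ of columns that define the same point.

If $K_\beta$ and $K_\delta$ are nonempty and $\beta\neq\delta$, then $|K_\beta\cap K_\delta|$ is the order of contact of the two strands at that point. So (U1) and (U2) hold, and $K$ contains at most one vertex.

We bound the dimension of the locus with a given partition. First choose the abscissas $x_K$ of the classes. Then choose the $f_\beta$ in order. Each is prescribed modulo $\prod_K(x-x_K)^{h_\beta(K)}$ by the earlier ones. So the dimension is at most
\[
sN+\sum_K\Bigl(1-\sum_\beta h_\beta(K)\Bigr)=sN-\sum_\beta l_\beta+\sum_K\bigl(1+\ell(K)\bigr).
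\]
By Lemma~\ref{lem:cluster}, this is less than $\dim W(M)$ unless all classes are single columns. In that case the point lies in $G(M)$. Since $W(M)$ is of pure dimension, Step~2 follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
For each row $\alpha$, let $F_\alpha$ be the product of the $x-x_p$ over the free columns in $E_\alpha$ that are never dropped. The $\Phi_b$ and the map to $\Pi$ are symmetric in these $x_p$. Replace them by the coefficients of $F_\alpha$. By Lemmas~\ref{lem:ift} and~\ref{lem:WT}, we obtain a finite map onto $Z_M$ from the product of $(T(\B_M),o_C)$ and a smooth germ.

This map is an embedding, because all coordinates on its source are holomorphic functions of $(f_\alpha,P_\alpha)$. For a vertex or a mixed column, $x_p$ is the simple zero of some $f_\alpha-f_\beta$. Next, $Q_\alpha$ is the Weierstrass polynomial of $f_\alpha-f_{\alpha^-}$. This gives $u_\alpha$ and $x-x_{a_\alpha}=P_{\alpha^-}/Q_\alpha$, and so it covers all dropped columns, including the internal ones. Finally, $F_\alpha$ is the quotient of $P_\alpha$ by factors already found.
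\end{proof}

\section{Deformations of weighted homogeneous surface singularities}\label{s:proof}

\subsection{The weighted homogeneous case}

A weighted homogeneous singularity with rational central curve is determined by its graph and the points $c_1,\dots,c_t$ (Pinkham \cite{Pin}). We use the following known degeneration.

\begin{lemma}[Pinkham \cite{Pin}, Tomari--Watanabe {\cite[\S6]{TW}}]\label{lem:degen}
Let $X'$ have a star-shaped graph with $d\ge t+1$. Let $X$ be the weighted homogeneous singularity with the same graph and the same points on the central curve. Then $X$ has a one-parameter deformation whose nonzero fibers have exactly one singular point, isomorphic to $X'$.
\end{lemma}

The family is given by the Rees algebra of the filtration by order of vanishing along the central curve. The associated graded ring is the ring $\bigoplus_kH^0(\mathbb P^1,\mathcal O(\lfloor kD\rfloor))$ of $X$, where $D$ is Pinkham's divisor. Indeed $\deg\lfloor kD\rfloor\ge k(d-t)\ge0$, so the corresponding groups $H^1$ vanish.

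\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=X(C,l)$. For each $i$, subtract the nonlinear part of the $i$-th leading strand from all strands of the $i$-th branch. This gives a decorated curve $(C',l)$ with the same intersection numbers, slopes and coefficients $\kappa_\alpha$, and with $o_{C'}=o_c$. Put $X'=X(C',l)$. By Corollary~\ref{cor:ZM} and Propositions~\ref{prop:pencil} and~\ref{prop:reduce}, the theorem holds with $X'$ in place of $X$. However, $X'$ need not be weighted homogeneous, so we must compare the two.

For a germ $Y$, let $m(Y)$ be the sum of the multiplicities of its reduced irreducible components. Smooth factors do not change it. Let $\mu_M$ and $\mu'_M$ be the multiplicities of $T(\B_M)$ at $o_C$ and at $o_c$, taken to be $0$ at a point outside the variety. Scaling moves $o_C$ to $o_c$, so $\mu_M\le\mu'_M$ by semicontinuity.

Let $Y_1,\dots,Y_r$ be the components of $\Def(X)$. By Lemma~\ref{lem:degen} and openness of versality, there are points $z$ arbitrarily close to $0$ at which $\Def(X)$ is the product of $\Def(X')$ and a smooth germ. With Proposition~\ref{prop:reduce} we get
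\begin{align*}
m(\Def(X))=\sum_M\mu_M&\le\sum_M\mu'_M=m(\Def(X'))\\
&=\sum_j\mult_zY_j\le\sum_j\mult_0Y_j=m(\Def(X)).
\end{align*}
So equality holds term by term. From $\mu_M=\mu_M'$ we see that the image of $\phi_I$ is the set of matrices with $\B_M$ flexible. From $\mult_zY_j=\mult_0Y_j$ we see that every $Y_j$ passes through $z$. Hence $r$ is at most the number of components of $\Def(X')$, which is the size of that image. So $\phi_I$ is injective, and each germ $(Y_j,z)$ is irreducible.

It remains to show that $(T,o_C)\cong(T,o_c)$, where $T=T(\B_M)$ and $\B_M$ is flexible. For a reduced germ $(Y,y)$ of pure dimension, let $h(Y,y)$ be the dimension of the space of values at $y$ of its vector fields. Then $(Y,y)\cong(Y_0,0)\times(\C^{h},0)$ for some $Y_0$ (Rossi \cite{Ros}). The number $\dim Y-h(Y,y)$ is upper semicontinuous and unchanged by smooth factors. So the chain of inequalities above holds for it in place of the multiplicity, with $M$ running over the image of $\phi_I$. We obtain $h(T,o_C)=h(T,o_c)=:h$.

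Write $(T,o_c)\cong Y_0\times\C^h$. Along the scaling orbit of $o_C$ near $o_c$, the values of vector fields span exactly the directions of $\C^h$. The orbit is an integral curve of a vector field, so its projection to $Y_0$ is constant. It tends to $o_c$, so it lies in $\{0\}\times\C^h$. Hence $(T,o_C)\cong(T,o_c)$.
\end{proof}

N\'emethi and Popescu-Pampu \cite[Theorem~4.3.3]{NPP} show that Milnor fibers with different incidence matrices admit no orientation-preserving diffeomorphism respecting the boundary markings given by the sandwiched structure. Hence:

\begin{corollary}
If $X$ is weighted homogeneous with $d\ge t+1$, then a component of $\Def(X)$ is determined by its Milnor fiber, as an oriented manifold with marked boundary.
\end{corollary}

\subsection{Other analytic types}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
(1) If $M$ occurs for $X(C,l)$, then $o_C\in T(\B_M)$. Scaling gives $o_c\in T(\B_M)$, so $\B_M$ is flexible for $c$. The converse follows from Theorem~\ref{thm:main}.

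(3) If $d\ge t+2$, some leading row has only two columns, so Lemma~\ref{lem:general}(3) applies to every $\B_M$. In both cases of the statement, therefore, a linear space $\B_M$ is flexible exactly when it is sparse, and it is then independent. Now apply Lemma~\ref{lem:general}(4) and Proposition~\ref{prop:reduce}.

(2) If $\B_M$ is sparse, then $T(\B_M)$ contains all pencil points with general slopes, by Lemma~\ref{lem:general}. It is closed, so it contains all pencil points. If $\B_M$ is not sparse, then $M$ does not occur for general $c$.
\end{proof}

\subsection{Examples}

\begin{example}[cf.\ {\cite[\S6.1]{dJvS}}]
Let $d=7$ and $t=6$, with each branch a single $(-2)$-curve. There are six rows, each with three columns. Apart from the single block, the only possible linear spaces are the $30$ labeled complete quadrangles, with four triple points and three double points. Their proper restrictions are sparse. By Desargues' involution theorem, a quadrangle with prescribed directions exists exactly when an involution of $\mathbb P^1$ exchanges the directions of opposite sides. Each pairing of the six lines belongs to two quadrangles.

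So $\Def(X)$ has exactly $1+2k$ components, where $k$ is the number of involutions of $\mathbb P^1$ that permute $c_1,\dots,c_6$ without fixing any of them. There is one component for general points, and there are thirteen for the vertices of a regular octahedron.
\end{example}

\begin{example}
Take any line arrangement with distinct slopes $c$. Replace each multiple point by an arbitrary sparse linear space on the lines through it. The result is flexible for $c$, by Remark~\ref{rem:test}. So each matrix with this linear space belongs to exactly one component, even if no arrangement of straight lines has precisely these incidences. Opening one triple point of the Pappus configuration into a triangle gives the non-Pappus arrangement; compare \cite[\S8]{PlSt}.
\end{example}

\begin{example}[The bound is sharp]\label{ex:sharp}
Choose general numbers $s_{ij}=s_{ji}$ for $1\le i<j\le4$, and put $c_i=-\prod_{j\neq i}s_{ij}$. Take the strands $y=0$ with $l_0=6$, and $y=c_ix^3$ with $l_i=7$ for $i=1,\dots,4$. The singularity $X(C,l)$ is weighted homogeneous. Its central curve is a $(-6)$-curve, and it has six branches of $(-2)$-curves, of lengths $2,2,3,3,3,3$. So $d=t=6$.

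Consider the deformation
\[
f_0=0,\qquad f_i=\prod_{j\ne i}(\tau-s_{ij}x).
\]
For $\tau\neq0$, the strands $0,i,j$ meet at $x_{ij}=\tau/s_{ij}$, and the strands $1,\dots,4$ meet at $x_*=0$. Each pair $i,j$ has one further double point. For the pair $1,2$ it lies at
\[
x=\tau\,\frac{s_{13}+s_{14}-s_{23}-s_{24}}{s_{13}s_{14}-s_{23}s_{24}} .
\]
These thirteen points are distinct. Marking them gives a picture deformation with a matrix $M$.

For any picture with matrix $M$ near the base point, write $f_i-f_0=u_i\prod_{j\neq i}(x-x_{ij})$. The $u_i$ are close to the $c_i$, so we can fix a branch of $\sqrt{u_1u_2u_3u_4}$. Put
\[
\varepsilon=\frac{\sqrt{u_1u_2u_3u_4}\,(x_*)\ \prod_{i<j}(x_*-x_{ij})}{(f_1-f_0)(x_*)^2}.
\]
The four values $(f_i-f_0)(x_*)$ are equal, so $\varepsilon^2=1$. The pictures in one component form a connected set, so $\varepsilon$ is constant on them. For our deformation $\varepsilon=\sqrt{c_1c_2c_3c_4}/\prod_{i<j}s_{ij}$.

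Now change the signs of $s_{12}$, $s_{13}$ and $s_{23}$. This preserves the $c_i$ and $M$, but it reverses $\varepsilon$. So two different components of $\Def(X(C,l))$ have the matrix $M$.
\end{example}

\end{document}
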